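\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact and stable ultrasonic cavity solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the microscopic equations of a thermoacoustic resonator, in the
usual limit of a fast temperature grating, have exact cavity solitons in one
and two transverse dimensions at any detuning beyond nascent bistability. For
every value $0<D<1$ of the normalized thermal diffusion we single out one of
these solutions and prove that it is stable, whereas none of them is stable
for $D>1$. The stable solitons persist, for an open set of parameters, when
the relaxation times of the pressure and of the grating are small but finite,
and they attract all nearby states exponentially, up to a displacement.
Neither an order parameter equation nor numerical input is used.
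\end{abstract}

\maketitle

Extended systems with driving and losses can concentrate energy in a small
spot that stands on a uniform background and keeps its shape
\cite{Cross93}. In nonlinear resonators such spots are called cavity solitons
(CSs), and they can be written and erased one by one \cite{Barland02}. Most of
what is known about them comes from simulations or from expansions around some
limit. For the Kerr cavity \cite{LL87}, explicit solitons are known when
losses are dropped \cite{Barashenkov96}, stability has been proved in one
dimension close to the conservative limit \cite{Bengel24,Bengel26}, and the
stability domain in two dimensions has been mapped numerically
\cite{Firth02}. For the variational Swift--Hohenberg equation there are
computer-assisted proofs at selected parameter values \cite{Cadiot}.

CSs of sound were predicted by P\'{e}rez-Arjona, S\'{a}nchez-Morcillo and de
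Valc\'{a}rcel \cite{PSV07} for a resonator filled with a viscous fluid, which
the wave heats and thereby detunes. These authors reduced the model, near the
onset of bistability, to a generalized Swift--Hohenberg equation. They found
CSs by integrating that equation in one dimension, and noted that it has a
$\sech^{2}$ solution at a special value of the injection. Simulations of the
unreduced model \cite{PSV08} and an experiment in glycerine \cite{SM10}
followed. To our knowledge no exact CS of the microscopic equations has been
given, and the stability of ultrasonic CSs has not been proved in any regime.
In this Letter we obtain both results, in one and two dimensions and without
the restriction to nascent bistability. Our ansatz, which builds two coupled
fields from a single profile, goes back to quadratic media \cite{Karamzin75}.
It has been used for conservative beams in nematic liquid crystals
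\cite{MacNeil14}, and for a parametric resonator with the losses of the pumped
field neglected \cite{Skryabin21}. Here it works with driving and losses fully
retained, and it leads to a factorization of the stability problem.

The model of Ref.~\cite{PSV07} couples the pressure amplitude $P$ to the
homogeneous and grating components, $H$ and $G$, of the temperature:
\begin{align}
\tau_{\mathrm p}\partial_\tau P&=-P+P_{\mathrm{in}}+i\nabla^2P
+i(H+G-\Delta)P,\notag\\
\partial_\tau H&=-H+D\nabla^2H+2|P|^2,\label{model}\\
\partial_\tau G&=-\tau_{\mathrm g}^{-1}G+D\nabla^2G+|P|^2.\notag
\end{align}
Here $\nabla^2$ acts on $n=1$ or $2$ unbounded transverse coordinates. The
detuning $\Delta$ and the injection $P_{\mathrm{in}}>0$ are the control
parameters, while the diffusion coefficient $D>0$ is set by the fluid and the
cavity. Typical relaxation times are $\tau_{\mathrm p}\sim10^{-6}$ and
$\tau_{\mathrm g}\sim10^{-2}$. We first take the limit
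$\tau_{\mathrm p},\tau_{\mathrm g}\to0$, in which $G=0$ and $P$ follows $H$
instantaneously, and we restore both times at the end. In this limit the
uniform states have $H=2W$ and $W_{\mathrm{in}}=W+(\Delta-2W)^2W$, where
$W=|P|^2$ and $W_{\mathrm{in}}=P_{\mathrm{in}}^2$. Their perturbations of
wavenumber $k$ grow at the rate \cite{PSV07}
\begin{equation}
\lambda_+(k)=-1-Dk^2+4W\frac{\Delta+k^2-2W}{1+(\Delta+k^2-2W)^2}.
\label{lambda}
\end{equation}

The localized states will be built from the ground state $u(r)$ of the
parameter-free equation
\begin{equation}
\nabla^2u-u+u^2=0.\label{ground}
\end{equation}
For $n=1$ it is $u=\frac32\sech^2(x/2)$. For $n=2$ it is known to be smooth,
positive, radial and strictly decreasing, with exponential decay and
$u'/u\to-1$ at infinity \cite{ground}. Integrating Eq.~(\ref{ground}) against
$1$, $u$ and $\mathbf r\cdot\nabla u$ gives
\begin{equation}
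\int u=\int u^2\equiv N,\quad\int u^3=cN,\quad c=\frac{6}{6-n}.
\label{moments}
\end{equation}
Suppose that $\Delta>D+3/(4D)$, and define $\kappa>0$, $\theta$ and $\eta$ by
\begin{gather*}
\kappa^4=4\Delta/D-4-3/D^2,\\
\theta=\tfrac12(D^{-1}+\kappa^2),\qquad\eta=\tfrac12(D^{-1}-\kappa^2),
\end{gather*}
so that $\Delta=\theta+D(1+\eta^2)$. The function $U=\kappa^2u(\kappa r)$
obeys $\nabla^2U=\kappa^2U-U^2$, from which
\begin{align*}
[1+i(\theta-U-\nabla^2)](U+\eta-i)&=(1+i\theta)(\eta-i),\\
(1-D\nabla^2)[D(1+\eta^2)+U]&=D\,|U+\eta-i|^2.
\end{align*}
These two identities show that
\begin{equation}
P=\frac{P_{\mathrm{in}}}{1+i\theta}\Big(1+\frac{U}{\eta-i}\Big),\quad
H=D(1+\eta^2)+U\label{family}
\end{equation}
is an exact steady state when $W_{\mathrm{in}}=\frac
D2(1+\theta^2)(1+\eta^2)$, that is, when
\begin{equation}
W_{\mathrm{in}}=\frac{1+(\Delta-1/D)^2}{2D}.\label{pump}
\end{equation}
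Since $D+3/(4D)$ has its minimum $\sqrt3$ at $D=\sqrt3/2$, the family starts
at the very point around which Ref.~\cite{PSV07} expands, and it reaches every
detuning $\Delta>\sqrt3$.

Not all of these CSs are stable. On their background Eq.~(\ref{lambda}) gives
\[
\lambda_+(0)=\frac{D\kappa^2}{1+\theta^2}\big(1+\eta^2-D^{-2}\big),
\]
so for $D>1$ the whole family is unstable. For $D<1$ we choose the member
with $\eta=0$,
\begin{equation}
\begin{gathered}
\Delta=2W_{\mathrm{in}}=D+1/D,\\
P=P_{\mathrm{in}}\frac{u(r/\sqrt D)-iD}{1-iD},\quad
H=D+\frac{u(r/\sqrt D)}{D}.
\end{gathered}\label{CS}
\end{equation}
The three uniform states then have $H=D$, $1/D$ and $\Delta$, and the CS
stands on the lowest one.

The main result of this Letter is the following. Let $X$ be the Sobolev space
of functions with square-integrable derivatives up to second order, and write
$\Psi=(P,H,G)$. \emph{Fix $n\in\{1,2\}$ and any point
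$(D,\Delta,P_{\mathrm{in}})$ of the curve (\ref{CS}) with $0<D<1$. For all
parameters in a neighborhood of this point, and all sufficiently small
$\tau_{\mathrm p},\tau_{\mathrm g}>0$, Eqs.~(\ref{model}) have a smooth radial
steady state $\Psi_{\mathrm s}$, equal to a constant plus a function in $X$.
It tends to the CS (\ref{CS}), with $G=0$, as the parameters approach that
point and $\tau_{\mathrm g}\to0$. Every solution starting from
$\Psi_{\mathrm s}+v_0$, with $\|v_0\|_X$ small enough, exists for all $\tau>0$
and satisfies}
\begin{equation}
\|\Psi(\tau)-\Psi_{\mathrm s}(\,\cdot-\mathbf r_\infty)\|_X\le
Ce^{-\nu\tau}\|v_0\|_X\label{main}
\end{equation}
\emph{for some displacement $\mathbf r_\infty$, with $C,\nu>0$ independent of
$v_0$.} No symmetry is required of $v_0$.

We begin the proof by linearizing around Eq.~(\ref{CS}) at
$\tau_{\mathrm p}=\tau_{\mathrm g}=0$. Lengths are now measured in units of
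$\sqrt D$, norms without a subscript are those of square-integrable
functions, and
\[
T=1-\nabla^2,\qquad L=T-u,\qquad B=T-2u.
\]
Equation (\ref{ground}) gives $Lu=0$, hence $L\ge0$, and also $B\nabla u=0$. A
temperature perturbation $h$ changes the pressure by $D(L-iD)^{-1}Ph$. As
$|P|^2=(u^2+D^2)/(2D)$, we obtain $\partial_\tau h=-\mathcal Ah$ with
\[
\mathcal A=T-2\re\big[(u+iD)(L-iD)^{-1}(u-iD)\big].
\]
Put $s=D^2$, $Q=(L^2+s)^{-1}$ and $F_s=LQ$, so that $(L-iD)^{-1}=F_s+iDQ$.
Expanding the product directly, or after writing $u-iD=(L-iD)-B$, yields the
two forms
\begin{align}
\mathcal A&=T-2uF_su-2sF_s-2s(uQ-Qu),\label{A1}\\
\mathcal A&=\mathcal KB,\qquad\mathcal K=(L^2+2uL-s)\,Q.\label{A2}
\end{align}
The first will control the radial perturbations (even ones, if $n=1$), and the
second their orthogonal complement, which contains the translations. Both
subspaces are invariant under $\mathcal A$.

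Since $u$ has no closed form in two dimensions, we need some bounds on its
shape. With primes denoting $d/dr$, define
\begin{gather*}
z=-u'/u,\qquad\zeta=(n-1)z/r,\\
\mathcal E=z^2-1+\tfrac23u,\qquad\omega=\zeta-\mathcal E.
\end{gather*}
Equation (\ref{ground}) implies
\begin{equation}
\begin{gathered}
z'=z^2-\zeta-1+u=\tfrac13u-\omega,\\
(u^2\mathcal E)'=\zeta\,(u^2)',\qquad\mathcal E'=-2z\omega.
\end{gathered}\label{ric}
\end{equation}
For $n=1$ one has $\zeta=\mathcal E=\omega=0$. We claim that
\begin{equation}
0\le\omega\le\tfrac14\mathcal E,\quad\mathcal E\le\tfrac23,\quad
\text{and }\ \mathcal E\ge\tfrac16u\ \text{ if }n=2.\label{shape}
\end{equation}
Only $n=2$ needs an argument. There $r\zeta'=z'-\zeta$. The functions
$Y_0=r^2u(\zeta-z')$ and $Y_1=r^2u^2(\zeta-z'-z^2/2)$ vanish at $r=0$ and at
infinity, and by Eq.~(\ref{ric})
\[
Y_0'=r^2uz(1-z^2),\qquad Y_1'=r^2u^2z(1-2\zeta).
\]
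Thus $Y_0>0$ for small $r$. If $Y_0$ were negative on some maximal interval,
we would have $z\ge1$ at its left end, and $\zeta$ and $z=r\zeta$ would grow
along it. Then $Y_0$ would keep decreasing and could not return to zero. Hence
$Y_0\ge0$, and $\zeta$ is nonincreasing in $r$. It follows that $Y_1'$ can
change sign only from negative to positive, so $Y_1\le0$. This says that
$\zeta/\sqrt u$ is nondecreasing in $r$.

Regard now $\zeta$ as a function of the value of $u$. For $v\le u$ we have
found that $\zeta(u)\sqrt{v/u}\le\zeta(v)\le\zeta(u)$. Inserting this in
$u^2\mathcal E=\int_0^u2v\zeta(v)\,dv$ gives
$\frac45\zeta\le\mathcal E\le\zeta$, which is the first claim in
(\ref{shape}). At the origin $\zeta=(u_0-1)/2$ and $\mathcal E=\frac23u_0-1$,
with $u_0=u(0)$, and therefore $u_0\ge9/4$. Next, $r\,dr=-dv/(v\zeta)$, and
$w(v)=\sqrt v/\zeta(v)$ is nondecreasing. Equation (\ref{moments}) then gives
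\begin{align*}
0&=\int_0^{u_0}(v-\tfrac32)\sqrt v\,w(v)\,dv\\
&\ge w(\tfrac32)\,u_0^{3/2}(\tfrac25u_0-1),
\end{align*}
so that $u_0\le5/2$. Finally $\mathcal E'\le0$ and
$(\mathcal E/u)'=z(\mathcal E-2\omega)/u\ge0$. Hence
$\mathcal E\le\frac23u_0-1\le\frac23$ and
$\mathcal E/u\ge\frac23-1/u_0>\frac16$, which completes (\ref{shape}).

We shall also use a two-step form of the Schur test \cite{Halmos}. Let $A_1$
and $A_2$ be commuting, strictly positive Schr\"odinger operators in the
variable $r$, acting on functions that vanish at $r=0$, and let $V\ge0$ be
bounded. If $y_1$ and $y_2$ are positive for $r>0$, then
\begin{equation}
A_1y_1\ge y_2,\ \ A_2y_2\ge Vy_1\ \ \Rightarrow\ \ A_1A_2\ge V,
\label{schur}
\end{equation}
where the hypotheses are pointwise and the conclusion holds for quadratic
forms. Indeed, by the maximum principle $\Gamma=A_1^{-1}A_2^{-1}$ has a
positive symmetric kernel and $\Gamma(Vy_1)\le y_1$. The Cauchy--Schwarz
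inequality gives
$\langle\sqrt Vf,\Gamma\sqrt Vf\rangle\le\int|f|^2\,\Gamma(Vy_1)/y_1\le\|f\|^2$,
which is equivalent to the conclusion.

We consider next the radial perturbations. The last term of Eq.~(\ref{A1}) is
antisymmetric, so
\begin{equation}
\re\langle h,\mathcal Ah\rangle=\|\nabla h\|^2+\|h\|^2-I_s
-2s\langle h,F_sh\rangle,\label{form}
\end{equation}
where $I_s=2\langle uh,F_suh\rangle$ is the thermal feedback. We bound $I_s$
at $s=0.7$ and at $s=0$, and then interpolate. It suffices to take $h$ real.
On radial functions $L=a^\dagger a$, with $a=\partial_r+z$. The partner
operator \cite{Deift78}
\[
M=aa^\dagger=1-\nabla_1^2-u+2z'
\]
has the same nonzero spectrum as $L$, and $F_s=a^\dagger(M^2+s)^{-1}a$. Here
$\nabla_\ell^2$ is the Laplacian at angular momentum $\ell$, and for $n=1$ the
symbol $\nabla_1^2$ means $\partial_x^2$ on odd functions. Applying $Ma=aL$ to
$u^b$ and using Eq.~(\ref{ric}), we find
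\begin{equation}
\frac{M(zu^b)}{zu^b}=1-b^2+b(1+\tfrac23b)u+b(1-b)\mathcal E-2b\omega.
\label{Mb}
\end{equation}
In particular $Mz=z$ with $z>0$, so $M\ge1$. The radial spectrum of $L$
therefore consists of the simple eigenvalue $0$ and a subset of $[1,\infty)$.
For $s<1$ this implies
\begin{equation}
2sF_s\le2s/(1+s).\label{Fs}
\end{equation}

For $b\ge1/2$, the bounds (\ref{shape}) show that the last two terms of
Eq.~(\ref{Mb}) add up to at least $-b(2b-1)/3$. The values $b=3/5$ and $b=8/5$
give
\begin{align*}
M(zu^{3/5})&\ge(\tfrac35+\tfrac{21}{25}u)\,zu^{3/5},\\
M(zu^{8/5})&\ge(-\tfrac{41}{15}+\tfrac{248}{75}u)\,zu^{8/5}.
\end{align*}
Thus (\ref{schur}) applies with $A_1=A_2=M$, $y_1=zu^{3/5}$,
$y_2=(\frac35+\frac{21}{25}u)y_1$ and
\[
V=0.36-1.792\,u+2.7776\,u^2,
\]
where the decimals are exact. Both $V$ and $V+0.7-2u^2$ are positive, because
$1.792^2<3.22$ while $4(0.36)(2.7776)>3.99$ and $4(1.06)(0.7776)>3.29$. Hence
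$M^2+0.7\ge2u^2$, or equivalently $2u(M^2+0.7)^{-1}u\le1$. Since $a(uh)=uh'$,
we conclude that
\begin{equation}
I_{0.7}=2\langle uh',(M^2+0.7)^{-1}uh'\rangle\le\|\nabla h\|^2.\label{I07}
\end{equation}

The bound at $s=0$ rests on a spectral gap. For radial $f$,
\begin{equation}
\langle f,Lf\rangle\ge\alpha\int uf^2\ \text{ if }\int u^2f=0,\quad
\alpha=\tfrac{50}{27}.\label{gap}
\end{equation}
We derive it by the test function method of Chen and Wang \cite{Chen97}. Write
$f=u\psi$ and $dm=r^{n-1}u^3dr$, so that $\psi$ has zero mean with respect to
$m$, and take the increasing function $g=-u^{5/6}$, with mean $\bar g$. For
$r_1<r_2$ the Cauchy--Schwarz inequality gives
\[
[\psi(r_2)-\psi(r_1)]^2\le[g(r_2)-g(r_1)]\int_{r_1}^{r_2}\frac{\psi'^2}{g'}dr .
\]
Integrating over $r_1$ and $r_2$ with respect to $m$, we get
\[
\int\psi^2dm\le\int_0^\infty\frac{\psi'^2}{g'}\,j\,dr,\qquad
j(r)=\int_0^r(\bar g-g)\,dm .
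\]
As $\langle f,Lf\rangle=\int u^2|\nabla\psi|^2$, it is enough to show that
$\Phi=r^{n-1}u^2g'-\alpha j$ is nonnegative. This function vanishes at $r=0$
and at infinity, and $\Phi'=r^{n-1}u^3(\gamma+\alpha g-\alpha\bar g)$ with
$\gamma=\frac56u^{-1/6}(u-1-\frac{11}6z^2)$. From Eqs.~(\ref{ric}) and
(\ref{shape}),
\[
-\frac{\gamma'}{g'}=\frac{50}{27}+\frac{17+11\mathcal E-132\,\omega}{36u}
\ge\alpha+\frac{17-22\mathcal E}{36u}>\alpha .
\]
So $\gamma+\alpha g$ decreases, $\Phi$ first rises and then falls, and
(\ref{gap}) follows.

The operator $F_0$ equals $L^{-1}$ on functions orthogonal to $u$, and
annihilates $u$. Decompose $h=\beta u+h_1$ with $\int u^2h_1=0$. Since
$Tu=u^2$, Eqs.~(\ref{moments}) and (\ref{gap}) give
\[
\langle h,Th\rangle\ge\beta^2cN+(1+\alpha)\int uh_1^2 .
\]
The part of $uh$ orthogonal to $u$ is $y=\beta u(u-c)+uh_1$. Let $f$ solve
$Lf=y$, with the free multiple of $u$ fixed by $\int u^2f=0$. Then
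$I_0=2\langle y,f\rangle=2\langle f,Lf\rangle$, and (\ref{gap}) together with
$\langle y,f\rangle^2\le\int y^2/u\int uf^2$ yields
$I_0\le(2/\alpha)\int y^2/u$. Moreover $\int u(u-c)^2=c(c-1)N$, so the
triangle and Cauchy--Schwarz inequalities give
$\int y^2/u\le[c-1+1/(1+\alpha)]\langle h,Th\rangle$. With $c\le3/2$ we arrive
at
\begin{equation}
I_0\le\tfrac{3537}{3850}\langle h,Th\rangle\le
0.92\,(\|\nabla h\|^2+\|h\|^2).\label{I0}
\end{equation}

Now $I_s$ is a nonincreasing and convex function of $s$, as is clear from the
spectral representation of $F_s$. By (\ref{I07}) and (\ref{I0}),
\[
I_s\le\|\nabla h\|^2+0.92\max(1-s/0.7,\,0)\,\|h\|^2 .
\]
Inserting this and (\ref{Fs}) in Eq.~(\ref{form}), we obtain
$\re\langle h,\mathcal Ah\rangle\ge\sigma\|h\|^2$, where
\begin{equation}
\sigma=\begin{cases}
\dfrac{0.56-4.24s+9.2s^2}{7(1+s)},&s\le0.7,\\[2mm]
\dfrac{1-s}{1+s},&0.7\le s<1.
\end{cases}\label{sigma}
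\end{equation}
The numerator in the first line has no real zeros, since
$4.24^2<18<4(0.56)(9.2)$. Thus $\sigma>0$ for every $D<1$. Radial
perturbations decay at least as $e^{-\sigma\tau}$, and $\lambda+\mathcal A$ is
invertible on them for $\re\lambda>-\sigma$.

We turn to the nonradial perturbations, which could make the CS drift or
split. On this subspace
\begin{equation}
T^2-1=(-\nabla^2)(2-\nabla^2)\ge u^2.\label{nonrad}
\end{equation}
To see this we apply (\ref{schur}) with $A_1=\epsilon-\nabla_\ell^2$ and
$A_2=2-\nabla_\ell^2$, and let $\epsilon\to0^+$. The hypotheses need to be
checked only for $\ell=1$ and $\epsilon=0$, because larger values add positive
terms. In both dimensions $B\nabla u=0$ reads $-\nabla_1^2(zu)=(2u-1)zu$. For
$n=1$ we also have $-z''=zu/3$ and $-(zu^2)''=(5u-4)zu^2$. The choice
$y_1=(15+u)z$ then gives $y_2=-y_1''=(4+2u)zu$, and
\[
A_2y_2-u^2y_1=(4-11u+9u^2)\,zu>0 .
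\]
For $n=2$ we take $y_1=r^{-1}\int_0^ru(t)\,t\,dt$, for which
$y_2=-\nabla_1^2y_1=zu$. By Eqs.~(\ref{ric}) and (\ref{shape}),
$(rz)'=r(u/3+\mathcal E)\ge ru/2$, so $y_1\le2z$. Therefore
$A_2y_2=(1+2u)zu\ge u^2y_1$, and (\ref{nonrad}) is proved.

Inequality (\ref{nonrad}) makes the real part of the bounded operator
$\mathcal K$ positive. Define
\begin{align*}
q(f)&=\|Lf\|^2+2\re\langle uf,Lf\rangle-s\|f\|^2\\
&=\|Tf\|^2-\|uf\|^2-s\|f\|^2 .
\end{align*}
By (\ref{nonrad}), $q(f)\ge(1-s)\|f\|^2$. As $u$ is bounded, it follows that
$q(f)\ge k_0(\|Lf\|^2+s\|f\|^2)$ for some $k_0>0$. For $y=(L^2+s)f$,
Eq.~(\ref{A2}) gives
\begin{equation}
\re\langle y,\mathcal Ky\rangle=q(Lf)+s\,q(f)\ge k_0\|y\|^2.\label{K}
\end{equation}
On the other hand, the positive function $zu$ is the ground state of $B$ for
$\ell=1$, higher values of $\ell$ raise $B$, and the essential spectrum of $B$
starts at $1$. Hence the nonradial kernel of $B$ is the space $Z$ spanned by
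the $n$ components of $\nabla u$, and $B\ge b_0>0$ on its orthogonal
complement. Let $\Pi$ project onto that complement. Because $\mathcal AZ=0$,
the operator $\lambda+\mathcal A$ is block triangular, with diagonal blocks
$\lambda$ and $(\Pi\mathcal K\Pi+\lambda B^{-1})B$. By (\ref{K}) the bracket
has a strictly positive real part, and so is invertible, whenever
$\re\lambda>-k_0b_0$. Together with Eq.~(\ref{sigma}), this proves that for
some $0<\delta\le1/2$ the only singularity of $(\lambda+\mathcal A)^{-1}$ in
$\re\lambda\ge-\delta$ is a simple pole at $\lambda=0$, which belongs to the
$n$ translations.

It remains to restore the finite relaxation times and to let the other
parameters vary. We return to the original units. The steady states of
Eqs.~(\ref{model}) are the solutions of
\begin{align*}
P&=(1+i\Delta-i\nabla^2)^{-1}[P_{\mathrm{in}}+i(H+G)P],\\
H&=2(1-D\nabla^2)^{-1}|P|^2,\\
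G&=\tau_{\mathrm g}(1-\tau_{\mathrm g}D\nabla^2)^{-1}|P|^2 .
\end{align*}
We pose them in the Banach algebra of constants plus radial functions in $X$.
The right-hand sides are polynomial in the fields, and their coefficients are
norm-continuous in the parameters down to $\tau_{\mathrm g}=0$. At the CS
(\ref{CS}), elimination of $P$ and $G$ reduces the linearization to
$\mathcal A$. This is invertible on the radial part of $X$ by
Eq.~(\ref{sigma}), and it multiplies the constant part by
$-\lambda_+(0)=(1-s)/(1+s)\ne0$. The implicit function theorem gives
$\Psi_{\mathrm s}$, and elliptic regularity makes its localized part smooth,
with all derivatives in $X$.

Let $\mathcal G$ be the linearization of Eqs.~(\ref{model}) at
$\Psi_{\mathrm s}$, an operator with domain $X$. We treat $P$ as a real
two-component vector, so that $i$ becomes the rotation $J$ by $\pi/2$. Put
$\Lambda=\Delta-H-G-\nabla^2$ and
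\begin{gather*}
R_{\mathrm p}=(1+\tau_{\mathrm p}\lambda+J\Lambda)^{-1},\quad
R_{\mathrm h}=(\lambda+1-D\nabla^2)^{-1},\\
R_{\mathrm g}=(\lambda+\tau_{\mathrm g}^{-1}-D\nabla^2)^{-1}.
\end{gather*}
Since $J\Lambda$ is skew-adjoint, for $\re\lambda\ge-\delta$ and
$\tau_{\mathrm p},\tau_{\mathrm g}\le1$ we have $\|R_{\mathrm p}\|\le2$,
$\|R_{\mathrm h}\|\le|\lambda+1|^{-1}$ and
$\|R_{\mathrm g}\|\le2\tau_{\mathrm g}$. In the resolvent equation for
$\mathcal G$, these operators express all three fields through the source and
the total temperature perturbation. Solving for the latter requires only the
inverse of $1-\mathcal N(\lambda)$, where
\[
\mathcal N(\lambda)=(4R_{\mathrm h}+2R_{\mathrm g})\,P\cdot R_{\mathrm p}JP .
\]
For small $\tau_{\mathrm g}$, the bounds above give $\|\mathcal N\|\le1/2$
outside a fixed disc. Inside it, $\mathcal N$ converges uniformly in norm to
$\mathcal N_0=R_{\mathrm h}S$ as
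$\tau_{\mathrm p},\tau_{\mathrm g}\to0$ and the parameters approach the chosen
point. Here $S=1-D\nabla^2-\mathcal A$ is bounded, and
\[
(1-\mathcal N_0)^{-1}=1+(\lambda+\mathcal A)^{-1}S .
\]
Thus $1-\mathcal N_0$ is singular only at $\lambda=0$, where it is a Fredholm
operator and has multiplicity $n$. Away from a small disc around the origin,
$1-\mathcal N$ is therefore invertible too. Inside that disc its singular
points have total multiplicity $n$, by the operator Rouch\'e theorem
\cite{Gohberg71}. The $n$ components of $\nabla(H+G)$ lie in the kernel of
$1-\mathcal N(0)$ and exhaust this multiplicity. Consequently, in
$\re\lambda\ge-\delta$ the resolvent of $\mathcal G$ has only a simple pole at
the origin, belonging to the translations, and is uniformly bounded away from
it. By the Gearhart--Pr\"uss theorem \cite{Pruss84}, $e^{\mathcal G\tau}$
decays as $e^{-\delta\tau}$ on the spectral complement of the translations.
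The same holds in $X$, whose norm is equivalent to the graph norm of
$\mathcal G$.

The nonlinear step is the usual modulation argument \cite{Kapitula13}. Write
$\Psi=\Psi_{\mathrm s}(\,\cdot-\mathbf r_0(\tau))+v$, with $v$ in that
spectral complement, and set $\rho=(|\mathbf r_0|+\|v\|_X)\|v\|_X$. Because
$X$ is an algebra for $n\le2$, the equations are locally well posed in it, and
projecting them gives
\begin{gather*}
|\dot{\mathbf r}_0|\le C\rho,\\
\|v(\tau)\|_X\le Ce^{-\delta\tau}\|v_0\|_X
+C\int_0^\tau e^{-\delta(\tau-t)}\rho(t)\,dt .
\end{gather*}
As long as $C(|\mathbf r_0|+\|v\|_X)\le\delta/2$, Gronwall's inequality gives
$\|v\|_X\le Ce^{-\delta\tau/2}\|v_0\|_X$, and then $|\mathbf r_0|$ stays of
order $\|v_0\|_X$. For small $v_0$ the assumed bound is therefore never
violated, $\mathbf r_0$ converges exponentially, and (\ref{main}) follows with
$\nu=\delta/2$.

Equation (\ref{CS}) tells how to tune a given resonator. The glycerine
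estimates of Ref.~\cite{PSV07} are a thermal diffusivity of
$10^{-7}\,\mathrm{m^2\,s^{-1}}$, a cooling time of about $10\,\mathrm s$ and a
diffraction length of $2\,\mathrm{mm}$. Taken at face value they give
$D=1/4$, and so $\Delta=17/4$ and $W_{\mathrm{in}}=17/8$. The ratio of peak to
background intensity, $1+u_0^2/D^2$, is then $37$ in one dimension and lies
between $82$ and $101$ in two, far outside the weakly nonlinear regime. Our
proof does not quantify how small $\tau_{\mathrm p}$ and $\tau_{\mathrm g}$
must be. Nor does it decide the stability of the family (\ref{family}) far
from the curve (\ref{CS}) when $D\le1$, or exclude stable CSs of other shapes
when $D>1$.

Concluding, the steady equations of the thermoacoustic resonator reduce
exactly, on the surface (\ref{pump}) and for a fast grating, to the single
equation (\ref{ground}). This gives CSs in one and two dimensions at every
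detuning above $\sqrt3$. For each $D<1$ one of them has been proved stable,
and the threshold $D=1$ is sharp for the family. These CSs survive as
exponentially attracting states of the full three-field model, with no fine
tuning of the parameters. The results apply equally to optical cavities with a
slow, diffusive Kerr response described by the first two of
Eqs.~(\ref{model}) with $G=0$.

\begin{thebibliography}{99}

\bibitem{Cross93} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys.
\textbf{65}, 851 (1993).

\bibitem{Barland02} S. Barland \textit{et al.}, Nature \textbf{419}, 699
(2002).

\bibitem{LL87} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58},
2209 (1987).

\bibitem{Barashenkov96} I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E
\textbf{54}, 5707 (1996).

\bibitem{Bengel24} L. Bengel, arXiv:2312.08205.

\bibitem{Bengel26} L. Bengel and B. de Rijk, arXiv:2502.03189;
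arXiv:2608.14077.

\bibitem{Firth02} W. J. Firth \textit{et al.}, J. Opt. Soc. Am. B
\textbf{19}, 747 (2002).

\bibitem{Cadiot} M. Cadiot, J.-P. Lessard, and J.-C. Nave, arXiv:2403.10450;
M. Cadiot, arXiv:2505.03091.

\bibitem{PSV07} I. P\'{e}rez-Arjona, V. J. S\'{a}nchez-Morcillo, and G. J. de
Valc\'{a}rcel, arXiv:nlin/0702009. The model is derived in arXiv:0801.1454.

\bibitem{PSV08} I. P\'{e}rez-Arjona, V. J. S\'{a}nchez-Morcillo, and G. J. de
Valc\'{a}rcel, EPL \textbf{82}, 10002 (2008).

\bibitem{SM10} V. J. S\'{a}nchez-Morcillo, J. Mart\'{\i}nez-Mora, I.
P\'{e}rez-Arjona, V. Espinosa, and P. Alonso, arXiv:1006.2236.

\bibitem{Karamzin75} Yu. N. Karamzin and A. P. Sukhorukov, Sov. Phys. JETP
\textbf{41}, 414 (1975).

\bibitem{MacNeil14} J. M. L. MacNeil, N. F. Smyth, and G. Assanto, Physica D
\textbf{284}, 1 (2014).

\bibitem{Skryabin21} D. V. Skryabin, arXiv:2108.09194.

\bibitem{ground} W. A. Strauss, Commun. Math. Phys. \textbf{55}, 149 (1977);
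B. Gidas, W.-M. Ni, and L. Nirenberg, Adv. Math. Suppl. Stud. \textbf{7A},
369 (1981); M. K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243 (1989).

\bibitem{Halmos} P. R. Halmos and V. S. Sunder, \textit{Bounded integral
operators on $L^2$ spaces} (Springer, 1978).

\bibitem{Deift78} P. A. Deift, Duke Math. J. \textbf{45}, 267 (1978).

\bibitem{Chen97} M.-F. Chen and F.-Y. Wang, Trans. Am. Math. Soc.
\textbf{349}, 1239 (1997).

\bibitem{Gohberg71} I. C. Gohberg and E. I. Sigal, Math. USSR Sb.
\textbf{13}, 603 (1971). Let a holomorphic operator function be invertible on
a closed disc, except at finitely many interior points where it is Fredholm.
Any holomorphic function close enough to it on the boundary has the same
property, and the same total multiplicity of singular points. The multiplicity
of a singular point is at least the dimension of the kernel, with equality
exactly when the inverse has a simple pole there.

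\bibitem{Pruss84} J. Pr\"uss, Trans. Am. Math. Soc. \textbf{284}, 847 (1984).
A strongly continuous semigroup on a Hilbert space is $O(e^{-\delta\tau})$ if
the resolvent of its generator is uniformly bounded in
$\re\lambda\ge-\delta$.

\bibitem{Kapitula13} T. Kapitula and K. Promislow, \textit{Spectral and
dynamical stability of nonlinear waves} (Springer, 2013), Chap.~4.

\end{thebibliography}
\end{document}
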